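\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand\lpr{$\lambda\Pi/{\equiv}$}
\newcommand\cU{{\mathcal U}}
\newcommand\Ud{{\mathcal U}^\dagger}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}
\newcommand\cB{{\mathcal B}}
\newcommand\cL{{\mathcal L}}
\newcommand\sem[1]{[\![#1]\!]}
\newcommand\code[1]{\ulcorner #1\urcorner}
\newcommand\sh[1]{\|#1\|}
\def\ra{\rightarrow}
\def\lra{\hookrightarrow}
\def\imp{\Rightarrow}
\def\arr{\rightsquigarrow}
\def\TYPE{\mathtt{TYPE}}
\def\KIND{\mathtt{KIND}}
\def\Set{\mathit{Set}}
\def\Sett{\mathit{Set1}}
\def\set{\mathit{set}}
\def\Prop{\mathit{Prop}}
\def\Scheme{\mathit{Scheme}}
\def\El{\mathit{El}}
\def\Els{\mathit{Els}}
\def\Ty{\mathit{Ty}}
\def\Prf{\mathit{Prf}}
\def\suc{\mathit{succ}}
\def\pred{\mathit{pred}}
\def\pos{\mathit{positive}}
\def\psub{\mathit{psub}}
\def\pair{\mathit{pair}}
\def\paird{\mathit{pair}^\dagger}
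\def\fst{\mathit{fst}}
\def\snd{\mathit{snd}}
\def\SN{\mathit{SN}}
\def\one{\mathbf{1}}

\title{Termination, consistency, and conservativity of the theory $\cU$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanqui, Dowek, Grienenberger, Hondet, and Thir\'e have defined a theory
$\cU$ in the $\lambda\Pi$-calculus modulo theory, shown that its fragments
are confluent and preserve typing, and conjectured that it is consistent.
We prove this conjecture, in ZFC, and we prove that all the well-typed
terms of $\cU$ are strongly normalizing. We then extend their fragment
theorem from proofs to provability, and show that $\cU$ is conservative
over exactly three of the fifteen sub-theories they identify.
\end{abstract}

\section{Introduction}

The $\lambda\Pi$-calculus modulo theory (\lpr) \cite{CD07} is a logical
framework that combines dependent types and user-defined rewriting rules.
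In this framework, Blanqui, Dowek, Grienenberger, Hondet, and Thir\'e
\cite{BDGHT} have built a theory $\cU$ that brings together Predicate
logic, Simple type theory, the Calculus of constructions, classical
connectives, infinity, predicate subtyping, and prenex polymorphism. Their
main result has two parts: each fragment of $\cU$ is confluent and
preserves typing, and a proof written with the symbols of a sub-theory can
be checked in this sub-theory. They leave the consistency of $\cU$ as a
conjecture. They also point out that their theorem does not apply to a
statement of a sub-theory whose proof uses other symbols.

Termination and consistency are known for some parts of $\cU$. Dowek
\cite{Dow17} proved that $\beta$-reduction terminates in the expressions of
Simple type theory and of the Calculus of constructions in \lpr.
Grienenberger \cite{Gri23} proved that Ecumenical simple type theory is
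weakly normalizing and consistent. Outside \lpr, Gilbert \cite{Gil18} proved
the normalization of a calculus with predicate subtyping, and its
conservativity over higher-order logic. To our knowledge, neither property
has been established for the whole theory.

We prove the following results.
\begin{itemize}
\item Every well-typed term of $\cU$, hence of each of its fragments, is
strongly normalizing for $\beta$-reduction together with all the rewriting
rules (Theorem \ref{th-sn}). So typing is decidable.
\item The theory $\cU$ is consistent, even with the excluded middle
(Theorem \ref{th-cons}).
\item A sequent of Minimal, Constructive, or Ecumenical predicate logic
that is provable in $\cU$ is provable in that logic, whatever symbols its
proof uses (Theorem \ref{th-fol}). This fails for each of the twelve other
sub-theories of \cite{BDGHT} (Theorem \ref{th-class}).
\item It holds again for Simple type theory, provided the proof uses
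neither new axioms of infinity nor quantification over types in
propositions (Theorem \ref{th-stt}). In particular, dependent types,
predicate subtyping, and type schemes can all be eliminated.
\end{itemize}
We also show that the general fragment theorem of \cite{BDGHT} is false
without its hypothesis that the fragment preserves typing (Theorem
\ref{th-sharp}). All the proofs are in ZFC, with no inaccessible cardinal.

Our main tool is one model construction, parameterized by an algebra of
truth values as in \cite{Dow17}, where \cite{BDGHT} suggests looking for a
solution. Its types are close to the $\Lambda$-sets of Altenkirch
\cite{Alt93} and of Melli\`es and Werner \cite{MW98}, who also restrict
function spaces by means of relations. The need to recognize proofs
syntactically in such a model was analyzed by Miquel and Werner
\cite{MW03}.

Sections \ref{sec-lp} and \ref{sec-u} recall the framework and the theory.
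Section \ref{sec-models} builds the models, and Section \ref{sec-sn} derives
termination and consistency from them. Section \ref{sec-sub} is about
sub-theories.

\section{The $\lambda\Pi$-calculus modulo theory}\label{sec-lp}

We follow the definitions of \cite{BDGHT}. Terms are given by
$$t,u = c \mid x \mid \TYPE \mid \KIND \mid \Pi x:t,u \mid \lambda x:t,u \mid t~u$$
and $s$ ranges over the sorts $\TYPE$ and $\KIND$. A \emph{system} is formed
with a signature $\Sigma$, giving closed types to constants, and a set
$\cR$ of rules $c~\ell_1\ldots\ell_n \lra r$ over these constants. We write
$\lra$ for one step of reduction, by $\beta$ or by a rule, at any position,
and $\equiv$ for the equivalence it generates. Figure \ref{fig-typing} gives
the typing rules.

\begin{figure}[ht]
$$\frac{}{[~]\text{ wf}}\,\text{(empty)}\qquad
\frac{\Gamma\vdash A:s}{\Gamma,x:A\text{ wf}}\,\text{(decl)}\qquad
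\frac{\Gamma\text{ wf}}{\Gamma\vdash\TYPE:\KIND}\,\text{(sort)}$$
$$\frac{\Gamma\text{ wf}\quad \vdash A:s\quad c:A\in\Sigma}{\Gamma\vdash c:A}\,\text{(const)}\qquad
\frac{\Gamma\text{ wf}\quad x:A\in\Gamma}{\Gamma\vdash x:A}\,\text{(var)}$$
$$\frac{\Gamma\vdash A:\TYPE\quad\Gamma,x:A\vdash B:s}{\Gamma\vdash\Pi x:A,B:s}\,\text{(prod)}\qquad
\frac{\Gamma\vdash t:\Pi x:A,B\quad\Gamma\vdash u:A}{\Gamma\vdash t~u:(u/x)B}\,\text{(app)}$$
$$\frac{\Gamma\vdash A:\TYPE\quad\Gamma,x:A\vdash B:s\quad\Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda x:A,t:\Pi x:A,B}\,\text{(abs)}$$
$$\frac{\Gamma\vdash t:A\quad\Gamma\vdash B:s\quad A\equiv B}{\Gamma\vdash t:B}\,\text{(conv)}$$
\caption{Typing rules\label{fig-typing}}
\end{figure}

\begin{defi}[Theory, fragment]
A system is a \emph{theory} if $\lra$ is confluent and its rules preserve
typing. A \emph{fragment} of $(\Sigma_0,\cR_0)$ is a system
$(\Sigma_1,\cR_1)$ such that $\Sigma_1\subseteq\Sigma_0$, $\cR_1$ consists
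of the rules of $\cR_0$ whose left-hand side is written over $\Sigma_1$, and
the types of $\Sigma_1$ and the right-hand sides of $\cR_1$ are written over
$\Sigma_1$. A \emph{sub-theory} is a fragment that is a theory.
\end{defi}

The fragment theorem \cite[Section 4]{BDGHT} implies that, if a judgement
$\Gamma\vdash t:A$ of a theory uses only constants of a sub-theory, it is
derivable in this sub-theory.

We use freely the following standard properties of theories \cite{Bla01}.
Typing is preserved by reduction, weakening, well-typed substitution, and
conversion in the context. Products are injective modulo $\equiv$, the
typing rules can be inverted modulo $\equiv$, and two types of the same term
are convertible. The type of a term is $\KIND$, which is not typable, or has
a sort as its type. Each typable term belongs to exactly one of three
classes: the \emph{kinds}, which have type $\KIND$ and the form
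$\Pi x_1:A_1,\ldots\Pi x_n:A_n,\TYPE$; the \emph{families}, whose type is a
kind; and the \emph{objects}, whose type has type $\TYPE$. Bound variables
are objects.

\section{The theory $\cU$}\label{sec-u}

We list the 43 constants and the 31 rules of \cite{BDGHT}, grouped according
to their role in our proofs. We write $\arr_1$ for the dependent arrow of
$\Sett$, and $\forall^S$ and $\forall^P$ for the quantifiers over types in
schemes and in propositions.

\subsection{Base constants}

There are five constants $I$, $\Set$, $\Prop$, $\Sett$, $\Scheme$ of type
$\TYPE$. The last four are the \emph{universes}, and each has a
\emph{decoder}
$$\El:\Set\ra\TYPE\qquad\Prf:\Prop\ra\TYPE\qquad
\Ty:\Sett\ra\TYPE\qquad\Els:\Scheme\ra\TYPE$$
These nine constants form a fragment without rules, the \emph{base
fragment}.

\subsection{Constructors}

There are 19 \emph{constructors}, each with one rule.
{\small
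$$\begin{array}{ll}
\iota:\Set & \El~\iota\lra I\\
o:\Set & \El~o\lra\Prop\\
{\arr}:\Set\ra\Set\ra\Set & \El~(x\arr y)\lra\El~x\ra\El~y\\
{\arr_d}:\Pi x:\Set,(\El~x\ra\Set)\ra\Set & \El~(x\arr_d y)\lra\Pi z:\El~x,\El~(y~z)\\
\pi:\Pi x:\Prop,(\Prf~x\ra\Set)\ra\Set & \El~(\pi~x~y)\lra\Pi z:\Prf~x,\El~(y~z)\\[1ex]
\top:\Prop & \Prf~\top\lra\Pi z:\Prop,\Prf~z\ra\Prf~z\\
\bot:\Prop & \Prf~\bot\lra\Pi z:\Prop,\Prf~z\\
\neg:\Prop\ra\Prop & \Prf~(\neg x)\lra\Prf~x\ra\Pi z:\Prop,\Prf~z\\
{\imp}:\Prop\ra\Prop\ra\Prop & \Prf~(x\imp y)\lra\Prf~x\ra\Prf~y\\
{\wedge}:\Prop\ra\Prop\ra\Prop & \Prf~(x\wedge y)\lra\Pi z:\Prop,\\
 & \quad(\Prf~x\ra\Prf~y\ra\Prf~z)\ra\Prf~z\\
{\vee}:\Prop\ra\Prop\ra\Prop & \Prf~(x\vee y)\lra\Pi z:\Prop,\\
 & \quad(\Prf~x\ra\Prf~z)\ra(\Prf~y\ra\Prf~z)\ra\Prf~z\\
\forall:\Pi x:\Set,(\El~x\ra\Prop)\ra\Prop & \Prf~(\forall~x~y)\lra\Pi z:\El~x,\Prf~(y~z)\\
\exists:\Pi x:\Set,(\El~x\ra\Prop)\ra\Prop & \Prf~(\exists~x~y)\lra\Pi z:\Prop,\\
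 & \quad(\Pi w:\El~x,\Prf~(y~w)\ra\Prf~z)\ra\Prf~z\\
{\imp_d}:\Pi x:\Prop,(\Prf~x\ra\Prop)\ra\Prop & \Prf~(x\imp_d y)\lra\Pi z:\Prf~x,\Prf~(y~z)\\
\forall^P:(\Set\ra\Prop)\ra\Prop & \Prf~(\forall^P y)\lra\Pi z:\Set,\Prf~(y~z)\\[1ex]
\set:\Sett & \Ty~\set\lra\Set\\
{\arr_1}:\Pi x:\Set,(\El~x\ra\Sett)\ra\Sett & \Ty~(x\arr_1 y)\lra\Pi z:\El~x,\Ty~(y~z)\\[1ex]
{\uparrow}:\Set\ra\Scheme & \Els~({\uparrow}x)\lra\El~x\\
\forall^S:(\Set\ra\Scheme)\ra\Scheme & \Els~(\forall^S y)\lra\Pi z:\Set,\Els~(y~z)
\end{array}$$}
All these axioms have the form
\begin{equation}\label{eq-constr}
c:\Pi x_1:A_1,\ldots\Pi x_n:A_n,U\qquad\qquad D~(c~x_1\ldots x_n)\lra T
\end{equation}
where $U$ is a universe, $D$ is its decoder, and
$x_1:A_1,\ldots,x_n:A_n\vdash T:\TYPE$ holds in the base fragment.

\subsection{Classical connectives and quantifiers}

The six \emph{classical constants} have the types of their constructive
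counterparts, and the rules
$$\begin{array}{rcll}
\Prf_c&\lra&\lambda x:\Prop,\Prf~(\neg\neg x)\\
\diamond_c&\lra&\lambda x:\Prop,\lambda y:\Prop,(\neg\neg x)\diamond(\neg\neg y)&\text{for }\diamond\in\{\imp,\wedge,\vee\}\\
Q_c&\lra&\lambda a:\Set,\lambda p:\El~a\ra\Prop,Q~a~(\lambda x:\El~a,\neg\neg(p~x))&\text{for }Q\in\{\forall,\exists\}
\end{array}$$

\subsection{Infinity}

The \emph{constants of infinity} are $0:I$, $\suc:I\ra I$, $\pred:I\ra I$,
and $\pos:I\ra\Prop$, with the rules
$$\pred~0\lra 0\qquad\pred~(\suc~x)\lra x\qquad\pos~0\lra\bot\qquad\pos~(\suc~x)\lra\top$$

\subsection{Predicate subtyping}

Abbreviating the prefix $\Pi a:\Set,\Pi p:\El~a\ra\Prop$ as $\Pi a\,p$, the
last five constants and two rules are
$$\begin{array}{ll}
\psub:\Pi a\,p,\Set\\
\paird:\Pi a\,p,\El~a\ra\El~(\psub~a~p)\\
\pair:\Pi a\,p,\Pi m:\El~a,\Prf~(p~m)\ra\El~(\psub~a~p) & \pair~a~p~m~h\lra\paird~a~p~m\\
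\fst:\Pi a\,p,\El~(\psub~a~p)\ra\El~a & \fst~a~p~(\paird~a'~p'~m)\lra m\\
\snd:\Pi a\,p,\Pi m:\El~(\psub~a~p),\Prf~(p~(\fst~a~p~m))
\end{array}$$

\subsection{Proofs}

We write $\Ud$ for the whole system. Every fragment of $\Ud$, and $\Ud$
itself, is a theory \cite[Section 4]{BDGHT}.

In $\cU$, the constant $\paird$ serves only to define the conversion. This
restriction matters since, with $q=\lambda x:\Prop,\bot$, the term
$\snd~o~q~(\paird~o~q~\bot)$ has type $\Prf~\bot$. We call \emph{term of
$\cU$} any term that is typable in $\Ud$ and does not contain $\paird$. We
put no restriction on its typing derivation, so our positive results also
hold for stricter readings of this definition.

The \emph{head} of $\Pi x:A,t$, of $\lambda x:A,t$, and of $t~u$ is the head
of $t$. Any other term is its own head.

\begin{defi}[Logical family, proof-term]
A family is \emph{logical} if its head is $\Prf$ or $\Prf_c$. An object is a
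\emph{proof-term} if its type is logical.
\end{defi}

\begin{lem}\label{lem-proofs}
These two properties, and their negations, are preserved by reduction and by
well-typed substitution for object variables. Being a proof-term does not
depend on the choice of a type. The terms $t~u$ and $\lambda x:A,t$ are
proof-terms if and only if $t$ is. The only constant that is a proof-term is
$\snd$.
\end{lem}

\begin{proof}
The head of a family is a constant or a free family variable. So it is
changed neither by a substitution for object variables nor by
$\beta$-reduction. In each rule that rewrites a family, both sides are
logical or neither is. By confluence and preservation of typing, two
convertible families are therefore both logical or both not. The other
claims follow from the typing rules and the list of constants.
\end{proof}

\section{Models}\label{sec-models}

\begin{defi}[Algebra]
An \emph{algebra} is a set $\cB$ with two elements $\one$ and $\delta$, two
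binary operations $\supset$ and $\otimes$, and an operation $\bigwedge$ from
the non-empty subsets of $\cB$ to $\cB$. No equation is required.
\end{defi}

In this section, we fix an algebra $\cB$ and a non-empty set $N$. A type
will denote a non-empty set in which each element has a degree in $\cB$. The
constant $\psub$ will change the degrees but not the set. This is what allows
us to interpret $\paird$, and hence the conversion, without making $\paird$
true.

\subsection{Values}

The universe $\Set$ is closed under dependent products. If we allowed
arbitrary families of sets in these products, we would need an inaccessible
cardinal. Instead, we allow only the families whose underlying set is
constant. The relation $\sim$ below extends this constraint to all types.

\begin{defi}[Value, compatibility]
\emph{Values} are tagged sets of three disjoint forms.
\begin{itemize}
\item Each set gives an \emph{atom}. We regard as atoms a point $\bullet$,
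the elements of $N$ and $\cB$, and the semantic types and kinds defined
below.
\item Each pair $A=(X,\alpha)$, where $X$ is a set of values and
$\alpha:X\ra\cB$, gives a \emph{code} $\code A$, of \emph{carrier} $X$.
\item Each map from a set of values to values gives a \emph{function}.
\end{itemize}
The relation $a\sim b$, read ``$a$ and $b$ are compatible'', is defined by
recursion on the rank of $a$. Two codes are compatible if they have the same
carrier. Two functions $f$ and $g$ are compatible if $f(a)\sim g(b)$ for all
$a\in\mathrm{dom}\,f$ and $b\in\mathrm{dom}\,g$ such that $a\sim b$. In all
the other cases, $a\sim b$ holds.
\end{defi}

For $b\in\cB$, we write $(X,b)$ for $X$ equipped with the constant map $b$.
The \emph{plain} values are defined inductively: the atoms, the code
$\code{(N,\one)}$, and the functions all of whose results are plain. By
induction, any two plain values are compatible.

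\begin{defi}[Semantic type]
A \emph{semantic type} is a pair $A=(X,\alpha)$ as above, such that $X$
contains a plain value and $a\sim a$ for all $a\in X$. We write $|A|$ for the
carrier $X$ and $A[a]$ for the \emph{degree} $\alpha(a)$.
\end{defi}

Let $A$ be a semantic type and $F$ be a map from $|A|$ to semantic types.
The semantic type $\Pi(A,F)$ is defined by
\begin{align*}
|\Pi(A,F)|&=\{f \mid \mathrm{dom}\,f=|A|,\ f\sim f,\text{ and }f(a)\in|F(a)|\text{ for all }a\}\\
\Pi(A,F)[f]&=\textstyle\bigwedge\{A[a]\supset F(a)[f(a)]\mid a\in|A|\}
\end{align*}
It has a plain element, obtained by choosing one in each $|F(a)|$. When all
the $F(a)$ have carrier $\{\bullet\}$, we also define
$$\Pi^\bullet(A,F)=\big(\{\bullet\},\ \textstyle\bigwedge\{A[a]\supset F(a)[\bullet]\mid a\in|A|\}\big)$$

A \emph{semantic kind} is the symbol $\star$, or a formal pair
$\langle A,F\rangle$ where $A$ is a semantic type and $F$ maps $|A|$ to
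semantic kinds. Its carrier is a class. That of $\star$ consists of all the
semantic types, each with degree $\one$. The carrier and the degrees of
$\langle A,F\rangle$ are given by the two formulas for $\Pi(A,F)$. These
carriers are non-empty and all their elements are plain.

\subsection{Interpretation}

Consider a fragment of $\Ud$ and a value $\hat c$ for each of its constants.
Let $t$ be typable in a context $\Gamma$ in this fragment, and $\rho$ be any
map from the variables of $\Gamma$ to values. We define a value
$\sem t_\rho$, which may be undefined. If $t$ is a proof-term, then
$\sem t_\rho=\bullet$. Otherwise:
\begin{itemize}
\item $\sem x_\rho=\rho(x)$, $\sem c_\rho=\hat c$, and $\sem\TYPE_\rho=\star$.
\item $\sem{t~u}_\rho=\sem t_\rho(\sem u_\rho)$, provided $\sem t_\rho$ is a
function and $\sem u_\rho$ is in its domain.
\item $\sem{\lambda x:A,t}_\rho$ is the function $a\mapsto\sem t_{\rho,x=a}$
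on $|\sem A_\rho|$, provided $\sem A_\rho$ is a semantic type and all these
values are defined.
\item $\sem{\Pi x:A,B}_\rho$ is $\langle\sem A_\rho,F\rangle$ if $B$ is a
kind, $\Pi^\bullet(\sem A_\rho,F)$ if $B$ is logical, and
$\Pi(\sem A_\rho,F)$ otherwise, where $F(a)=\sem B_{\rho,x=a}$, provided
$\sem A_\rho$ and $F$ meet the requirements of the operation used.
\end{itemize}
These clauses form a deterministic inductive definition in which each step
has a set of premises, so they can be expressed in ZFC. The value
$\sem t_\rho$ depends on $\rho$ only at the free variables of $t$ that are
not proof-terms.

\begin{lem}[Substitution]\label{lem-subst}
Let $t$ be typable in $\Delta$, and $\theta$ be a well-typed substitution
from $\Delta$ to $\Gamma$ that fixes the family variables. Assume that
$\rho'(x)=\sem{\theta x}_\rho$ is defined for all $x$ in $\Delta$. Then
$\sem{\theta t}_\rho$ and $\sem t_{\rho'}$ are both undefined, or both
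defined and equal.
\end{lem}

\begin{proof}
By induction on $t$. The case of a variable is the hypothesis. In the other
cases, by Lemma \ref{lem-proofs}, the same clause applies to $t$ and to
$\theta t$.
\end{proof}

\begin{defi}[Model]
The values $\hat c$ form a \emph{model} of the fragment if:
\begin{enumerate}
\item[(M1)] for each declaration $c:A$, $\sem A$ is a semantic type or kind
and $\hat c\in|\sem A|$;
\item[(M2)] the results of $\widehat\Prf$ and $\widehat{\Prf_c}$, when these
constants are present, are semantic types of carrier $\{\bullet\}$;
\item[(M3)] for each rule $\ell\lra r$ and each typable instance
$\theta\ell$, if $\sem{\theta\ell}_\rho$ is defined, then
$\sem{\theta r}_\rho$ is defined and equal to it.
\end{enumerate}
\end{defi}

\subsection{The soundness theorem}

In this subsection, we fix a model of a fragment.

\begin{lem}\label{lem-logical}
If $A$ is logical and $\sem A_\rho$ is a semantic type, then its carrier is
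$\{\bullet\}$.
\end{lem}

\begin{proof}
Say that a value is logical if it is a semantic type of carrier
$\{\bullet\}$ or a function all of whose results are logical. By induction on
a logical family, using (M2) for its head, its value is logical whenever it
is defined.
\end{proof}

\begin{lem}[Conversion]\label{lem-conv}
If $t$ is typable, $t\lra t'$, and $\sem t_\rho$ is defined, then
$\sem{t'}_\rho$ is defined and equal to it. Hence two convertible typable
terms whose values are defined have the same value.
\end{lem}

\begin{proof}
By induction on $t$. If $t$ is a proof-term, so is $t'$. Assume it is not.
A rewriting step at the root is handled by (M3). If $t=(\lambda x:A,v)~u$ and
$t'=(u/x)v$, then $u$ has type $A$ by inversion. As $\sem t_\rho$ is defined,
so is $a=\sem u_\rho$, and $\sem t_\rho=\sem v_{\rho,x=a}$. This is
$\sem{t'}_\rho$ by Lemma \ref{lem-subst}. For a step below the root, the same
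clause applies to $t$ and $t'$ by Lemma \ref{lem-proofs}, and we use the
induction hypothesis. The last claim follows from confluence and
preservation of typing.
\end{proof}

\begin{lem}[Compatibility]\label{lem-compat}
If $\rho(x)\sim\rho'(x)$ for all $x$, and $\sem t_\rho$ and $\sem t_{\rho'}$
are defined, then $\sem t_\rho\sim\sem t_{\rho'}$.
\end{lem}

\begin{proof}
By induction on $t$. Proof-terms, products, and $\TYPE$ denote atoms. For a
constant, $\hat c\sim\hat c$ by (M1). The cases of an abstraction and of an
application are the two directions of the definition of $\sim$ on functions.
\end{proof}

A \emph{valuation} of $\Gamma$ is a map $\rho$ such that, for each $x:A$ in
$\Gamma$, $\sem A_\rho$ is a semantic type or kind whose carrier contains
$\rho(x)$. By Lemma \ref{lem-logical}, we then have $\sem x_\rho=\rho(x)$
even when $x$ is a proof-term.

\begin{thm}[Soundness]\label{th-sound}
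Let $\Gamma\vdash t:A$ and $\rho$ be a valuation of $\Gamma$. If $A=\KIND$,
then $\sem t_\rho$ is a semantic kind. Otherwise, $\sem A_\rho$ is a semantic
type or kind and $\sem t_\rho\in|\sem A_\rho|$. Moreover, every well-formed
context has a valuation.
\end{thm}

\begin{proof}
By induction on the derivation, with the notations of Figure
\ref{fig-typing}.
\begin{itemize}
\item The cases (sort), (const), and (var) follow from the definitions.
\item (prod). By induction hypothesis, $\sem A_\rho$ is a semantic type. For
each $a$ in its carrier, $(\rho,x=a)$ is a valuation. So $\sem B_{\rho,x=a}$
is a semantic type if $s=\TYPE$, and a semantic kind if $s=\KIND$. If $B$ is
logical, its carrier is $\{\bullet\}$ by Lemma \ref{lem-logical}. Thus the
product has a value, of the required form.
\item (abs). The product has a value, as above. If $B$ is logical, the
abstraction denotes $\bullet$, which is in the carrier. Otherwise, it denotes
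a function $f$ with $f(a)\in|\sem B_{\rho,x=a}|$. As $\rho(y)\sim\rho(y)$ for
all $y$, Lemma \ref{lem-compat} gives $f\sim f$.
\item (app). By induction hypothesis, $a=\sem u_\rho$ is in $|\sem A_\rho|$.
The value of $t~u$ is $\bullet$ if $B$ is logical, and $\sem t_\rho(a)$
otherwise. In both cases it is in the carrier of $\sem B_{\rho,x=a}$, which is
$\sem{(u/x)B}_\rho$ by Lemma \ref{lem-subst}.
\item (conv). As $B$ is typable, it does not reduce to $\KIND$, so
$A\neq\KIND$. The two induction hypotheses show that $\sem A_\rho$ and
$\sem B_\rho$ are defined. They are equal by Lemma \ref{lem-conv}.
\end{itemize}
The last claim follows by induction on the context, as carriers are
non-empty.
\end{proof}

\subsection{A model of the theory $\Ud$}

The \emph{small carriers} form the least set that contains $\{\bullet\}$,
$N$, and $\cB$, and contains the full function space $Y^X$ whenever it
contains $X$ and $Y$. A semantic type is \emph{small} if its carrier is. All
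the elements of small carriers are plain. The small types form a set, and we
let
$$\hat I=(N,\one)\qquad\widehat\Prop=(\cB,\delta)\qquad
\widehat\Set=(\{\code A\mid A\text{ small}\},\delta)$$

\begin{lem}[Small products]\label{lem-small}
Let $A$ be small and $f\in|\Pi(A,a\mapsto\widehat\Set)|$, with
$f(a)=\code{F(a)}$. Then $\Pi(A,F)$ is small. If $A'$, $f'$, $F'$ satisfy the
same hypotheses, $|A|=|A'|$, and $f\sim f'$, then
$|\Pi(A,F)|=|\Pi(A',F')|$.
\end{lem}

\begin{proof}
The elements of $|A|$ are plain, hence pairwise compatible. As $f\sim f$, all
the $F(a)$ have the same small carrier $Y$. Every function from $|A|$ to $Y$
is plain, so $|\Pi(A,F)|=Y^{|A|}$. If $f\sim f'$, the $F'(a)$ also have
carrier $Y$.
\end{proof}

Let $\cL$ be the least collection that contains the small types and
$\widehat\Set$, and contains $\Pi(A,F)$ whenever $A$ is small or equal to
$\widehat\Set$ and $F$ maps $|A|$ to $\cL$. It is a set: the possible $A$ form
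a set fixed in advance, so the closure is reached after $\kappa$ steps, for
any infinite regular cardinal $\kappa$ larger than all their carriers. We let
$$\widehat\Sett=\widehat\Scheme=(\cL,\delta)\qquad
\widehat\El(\code A)=A\qquad\widehat\Prf(b)=(\{\bullet\},b)\qquad
\widehat\Ty(A)=\widehat\Els(A)=A$$

\begin{thm}[Existence of models]\label{th-model}
These values extend to a model of $\Ud$ without the constants of infinity
and, if $N=\mathbb N$, to a model of $\Ud$.
\end{thm}

\begin{proof}
They form a model of the base fragment. We add the other constants in stages.
Each stage is a fragment, so Theorem \ref{th-sound} gives a value to the
terms written with the constants of the earlier stages.

\emph{Constructors.} Consider an axiom (\ref{eq-constr}) and a valuation
$\rho=(a_1,\ldots,a_n)$ of its variables. We claim that $\sem T_\rho$ is in
the image of the injective function $\hat D$. For $\Prf$, this is Lemma
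\ref{lem-logical}. For $\Ty$ and $\Els$, it is the definition of $\cL$. For
$\El$, it is clear for $\iota$, $o$, and $\arr$, and it is Lemma
\ref{lem-small} for $\arr_d$ and $\pi$. So we can define
$$\hat c(a_1)\cdots(a_n)=\hat D^{-1}(\sem T_\rho)$$
For (M1), it remains to check that $\hat c\sim\hat c$, which implies the same
for its partial applications. If $U\neq\Set$, then $\hat c$ is plain. If
$U=\Set$, we need compatible arguments to give equal carriers. Again, this is
clear for $\iota$, $o$, and $\arr$, and it is Lemma \ref{lem-small} for
$\arr_d$ and $\pi$. For (M3), if $D~(c~t_1\ldots t_n)$ is typable and has a
value, then the $t_i$ form a well-typed substitution by inversion, and their
values form a valuation. We conclude with Lemma \ref{lem-subst}.

\emph{Classical constants.} For a rule $c\lra r$, we let $\hat c=\sem r$.
Then (M1) holds by Theorem \ref{th-sound}, and (M2) and (M3) are immediate.

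\emph{Predicate subtyping.} For $A$ small, $p:|A|\ra\cB$, and $m\in|A|$, we
let $\widehat\snd=\bullet$ and
$$\widehat\psub(\code A)(p)=\code{(|A|,\ m\mapsto A[m]\otimes p(m))}$$
$$\widehat{\paird}(\code A)(p)(m)=\widehat\pair(\code A)(p)(m)(\bullet)
=\widehat\fst(\code A)(p)(m)=m$$
As $\widehat\psub$ keeps the carrier, it is compatible with itself, and the
last three functions have their results in the required carriers. They are
plain, so (M1) holds. In an instance of either rule whose left-hand side has
a value, both sides have the value of the argument $m$.

\emph{Infinity.} If $N=\mathbb N$, we interpret $0$, $\suc$, and $\pred$ as
usual, and let $\widehat\pos$ map $0$ to $\hat\bot$ and the other numbers to
$\hat\top$. These values are plain and satisfy the four rules.
\end{proof}

From now on, all the models considered are those built in this proof.

\section{Termination and consistency}\label{sec-sn}

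\subsection{Reducibility candidates}

We first take for $\cB$ a variant of Girard's reducibility candidates
\cite{GLT89}. They are sets of terms that need not be typable.

The \emph{arity} of a constant is the number of leading products in its
declared type. A term is \emph{neutral} unless it is an abstraction, a
constant applied to fewer arguments than its arity, or a constructor or
$\paird$ applied to exactly as many arguments as its arity. No left-hand side
has more arguments than the arity of its head. Therefore, if $t$ is neutral,
then $t~u$ is neutral and is not a redex. Let $\SN$ be the set of strongly
normalizing terms.

\begin{defi}[Candidate]
A \emph{candidate} is a subset $C$ of $\SN$ that is closed under reduction
and contains each neutral term whose one-step reducts are all in $C$.
\end{defi}

In particular, a candidate contains all the variables.

\begin{lem}
The candidates form an algebra, where $\bigwedge$ is intersection,
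$\one=\SN$, and
\begin{align*}
\delta&=\{t\mid D~t\in\SN\text{ for each of the four decoders }D\}\\
C\supset C'&=\{t\mid t~u\in C'\text{ for all }u\in C\}\\
C\otimes C'&=\{t\in\SN\mid t\lra^*\paird~a~p~m\text{ implies }m\in C\}
\end{align*}
\end{lem}

\begin{proof}
All these sets are closed under reduction. They are included in $\SN$: for
$C\supset C'$, take a variable for $u$. The last condition is clear for $\SN$
and for intersections. For the three other sets, let $t$ be a neutral term
whose one-step reducts are in the set.
\begin{itemize}
\item For $\delta$, the term $D~t$ is not a redex, since $t$ is not a fully
applied constructor. So its one-step reducts are the $D~t'$ with $t\lra t'$,
and they are in $\SN$.
\item For $C\supset C'$, we show $t~u\in C'$ by induction on the reductions
of $u\in C$. This term is neutral, and its one-step reducts $t'~u$ and $t~u'$
are in $C'$.
\item For $C\otimes C'$, the term $t$ is not of the form $\paird~a~p~m$, so
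any reduction from $t$ to such a term goes through a one-step reduct of $t$.
\qedhere
\end{itemize}
\end{proof}

\subsection{The termination theorem}

Consider the model of $\Ud$ over this algebra, with $N=\mathbb N$. A constant
$c:A$ is \emph{reducible} if $c\in\sem A[\hat c]$. A substitution $\theta$ is
\emph{adapted} to a valuation $\rho$ of $\Gamma$ if
$\theta x\in\sem A_\rho[\rho(x)]$ for all $x:A$ in $\Gamma$.

\begin{lem}[Adequacy]\label{lem-adeq}
Assume that $\Gamma\vdash t:A$, that $A\neq\KIND$, and that the constants of
$t$ are reducible. If $\theta$ is adapted to a valuation $\rho$ of $\Gamma$,
then $\theta t\in\sem A_\rho[\sem t_\rho]$.
\end{lem}

\begin{proof}
By induction on the derivation. We use the induction hypothesis only for the
premises whose subject is a subterm of $t$.
\begin{itemize}
\item The cases (var) and (const) are hypotheses. The case (app) follows from
the definition of the degrees of a product and Lemma \ref{lem-subst}, and the
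case (conv) from Theorem \ref{th-sound} and Lemma \ref{lem-conv}.
\item (prod). Here $s=\TYPE$, and we must show
$\theta(\Pi x:A,B)\in\SN$. Take $x$ fresh and $a\in|\sem A_\rho|$. Then
$(\theta,x/x)$ is adapted to $(\rho,x=a)$. By induction hypothesis,
$\theta A$ and $\theta B$ are in $\SN$, hence so is the product.
\item (abs). In the same way, the annotation $\theta A$ and the body
$\theta t$ are in $\SN$. Let $a\in|\sem A_\rho|$, $u\in\sem A_\rho[a]$, and
$C=\sem B_{\rho,x=a}[\sem t_{\rho,x=a}]$. Whether $B$ is logical or not, we
must show $(\lambda x:\theta A,\theta t)~u\in C$. By induction hypothesis,
$(u/x)\theta t\in C$. So $(u'/x)t'\in C$ for all reducts $t'$ of $\theta t$
and $u'$ of $u$. The term $(\lambda x:\theta A,\theta t)~u$ is neutral, and
we conclude by induction on the reductions of $\theta A$, $\theta t$, and
$u$. \qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{lem-red}
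All the constants of $\Ud$ are reducible.
\end{lem}

\begin{proof}
Let $c:\Pi x_1:A_1,\ldots\Pi x_n:A_n,B$ have arity $n$. Let $\rho$ be a
valuation of the $x_i$, and $\theta=(t_1/x_1,\ldots,t_n/x_n)$ be adapted to
it. Unfolding the degrees of the products, we must show that $c~\vec t$ is in
$C=\sem B_\rho[\sem{c~\vec x}_\rho]$. The $t_i$ are in $\SN$, and $\theta$
remains adapted when they are reduced. So, by induction on their reductions,
we can assume that each term obtained from $c~\vec t$ by one step in an
argument is in $C$. If $c~\vec t$ is neutral, only its reducts at the root
remain to be considered. We treat the constants in the following order.
\begin{itemize}
\item For $I$, the universes, $0$, $\suc$, $\psub$, and $\snd$, the term
$c~\vec t$ is neutral and has no other reduct.
\item For a decoder, $t_1\in\delta$, so $c~t_1\in\SN=C$.
\item For a constructor, $C=\delta$. Let $D'$ be a decoder. A one-step reduct
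of $D'~(c~\vec t\,)$ either comes from a step in an argument, and is in $\SN$
by assumption, or is $\theta T$, with $T$ as in (\ref{eq-constr}). The
constants of $T$ are base constants, already known to be reducible. So
$\theta T\in\SN$ by Lemma \ref{lem-adeq}.
\item For a classical constant, with the rule $c\lra r$, the term $c~\vec t$
is neutral and its other reduct is $r~\vec t$. The constants of $r$ are
reducible and $\hat c=\sem r$. So $r~\vec t\in C$ by Lemma \ref{lem-adeq}.
\item For $\pred$, $C=\SN$, and a reduct at the root is $0$ or a subterm of
$t_1$. For $\pos$, $C=\delta$, and a reduct at the root is one of the
constructors $\bot$ and $\top$, which are in $\delta$.
\item For $\paird$, $C=C_1\otimes C_2$ with $t_3\in C_1$. The term
$c~\vec t$ reduces only in its arguments, and $C_1$ is closed under
reduction. So it is in $C$.
\item For $\pair$, the term is neutral, and its reduct at the root is in $C$
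by the previous case.
\item For $\fst$, the term is neutral and $t_3\in C\otimes C_2$ for some
$C_2$. If it has a reduct $m$ at the root, then $t_3=\paird~a~p~m$, so
$m\in C$. \qedhere
\end{itemize}
\end{proof}

\begin{thm}[Termination]\label{th-sn}
In $\Ud$, and hence in $\cU$ and in every fragment, each term typable in some
context is strongly normalizing.
\end{thm}

\begin{proof}
The context has a valuation by Theorem \ref{th-sound}, and the identity
substitution is adapted to it. By Lemmas \ref{lem-adeq} and \ref{lem-red},
each object and each family belongs to a candidate, hence to $\SN$. A kind is
in $\SN$ because its domains are.
\end{proof}

\begin{cor}
Typing is decidable in $\cU$ and in every fragment of $\Ud$.
\end{cor}

\begin{proof}
The usual algorithm infers a type by recursion on the term. It only needs to
decide whether two typable terms are convertible, and whether a typable term
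reduces to a product. Both are done by computing normal forms.
\end{proof}

\subsection{The consistency theorem}

Termination does not give consistency by itself: we have seen that $\Ud$ has
a closed term of type $\Prf~\bot$, and reduction introduces $\paird$. So we
change the algebra. Let $\cB$ be a complete Heyting algebra, where $\supset$
is implication, $\otimes$ is the binary meet, and $\one=\delta$ is the top
element. For a valuation $\rho$ of $\Gamma$, let $\Gamma[\rho]$ be the meet
of the degrees $\sem A_\rho[\rho(x)]$ for $x:A$ in $\Gamma$.

\begin{lem}[Validity]\label{lem-valid}
In either model of Theorem \ref{th-model} over $\cB$, if $\Gamma\vdash t:A$,
$A\neq\KIND$, and $t$ does not contain $\paird$, then
$\Gamma[\rho]\leq\sem A_\rho[\sem t_\rho]$ for each valuation $\rho$ of
$\Gamma$.
\end{lem}

\begin{proof}
We first check that each constant other than $\paird$ has degree $\one$. This
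is immediate when its type ends with $\TYPE$, $I$, or a universe, where all
the degrees are $\one$. For $\pair$, $\fst$, and $\snd$, it follows
respectively from the fact that
$$A[m]\supset(p(m)\supset(A[m]\otimes p(m)))\qquad
(A[m]\otimes p(m))\supset A[m]\qquad(A[m]\otimes p(m))\supset p(m)$$
are equal to $\one$.

We then proceed by induction on the derivation, again using only the premises
whose subject is a subterm of $t$. The cases (var), (const), and (prod) are
immediate. For (abs), the induction hypothesis gives
$\Gamma[\rho]\otimes\sem A_\rho[a]\leq\sem B_{\rho,x=a}[\sem t_{\rho,x=a}]$
for all $a$, which is the conclusion by the adjunction between $\otimes$ and
$\supset$. For (app), we use $(b\supset b')\otimes b\leq b'$ and Lemma
\ref{lem-subst}. For (conv), the two types have the same value by Theorem
\ref{th-sound} and Lemma \ref{lem-conv}, whether or not they contain
$\paird$.
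\end{proof}

In a complete Heyting algebra, $\bigwedge_z((b\supset z)\supset z)=b$, as one
sees by taking $z=b$. Using this for $b$ a meet, a binary join, and an
arbitrary join, we find that $\hat\wedge$, $\hat\vee$, and
$\hat\exists(\hat\iota)$ are these operations. Unfolding the definitions,
$\top$, $\bot$, $\neg$, $\imp$, and $\forall~\iota$ also have their usual
meaning in $\cB$.

\begin{thm}[Consistency]\label{th-cons}
No term of $\cU$ has type $\Prf~\bot$, either in the empty context or in the
context $e:\Pi p:\Prop,\Prf~(p\vee\neg p)$.
\end{thm}

\begin{proof}
Take $\cB=\{0,1\}$, $N=\mathbb N$, and $\rho(e)=\bullet$. In both contexts,
$\Gamma[\rho]=1$, whereas $\sem{\Prf~\bot}[\bullet]=0$. We conclude with
Lemma \ref{lem-valid}.
\end{proof}

\section{Sub-theories}\label{sec-sub}

The fifteen sub-theories of \cite[Section 5]{BDGHT} fall into three groups.
\begin{itemize}
\item There are three predicate logics. The Minimal one has the constants
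$I$, $\Set$, $\El$, $\iota$, $\Prop$, $\Prf$, $\imp$, $\forall$. The
Constructive one adds $\top$, $\bot$, $\neg$, $\wedge$, $\vee$, $\exists$,
and the Ecumenical one further adds the classical constants.
\item There are six simple type theories. The Minimal, Constructive, and
Ecumenical ones add $o$ and $\arr$ to these logics. The three others extend
the Minimal one with predicate subtyping, polymorphism, or both. None has the
constants of infinity.
\item There are six variants of the Calculus of constructions. All have
$\Prop$, $\Prf$, $\Set$, $\El$, $o$, $\imp_d$, $\pi$, $\forall$, $\arr_d$,
and none has $\snd$.
\end{itemize}

\begin{defi}[Sequent, conservativity]
A \emph{sequent} of a sub-theory $\cS$ is formed with a context and a goal,
both well-formed in $\cS$. The goal has the form $\Prf~\varphi$ or
$\Prf_c~\varphi$. The context declares hypotheses of these two forms, and
variables with types of the form $\El~a$. For the predicate logics, it
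declares instead hypotheses, function symbols, predicate symbols, and at
least one variable of type $I$, and the propositions are first-order
formulas.

A sequent is \emph{provable} in a theory if its goal is there the type of a
term without $\paird$. The theory $\cU$ is \emph{conservative} over $\cS$ if
each sequent of $\cS$ provable in $\cU$ is provable in $\cS$.
\end{defi}

The variable of type $I$ expresses the usual convention that the domain is
non-empty.

\subsection{Predicate logic}

We use the completeness of Heyting-valued semantics \cite{RS63}: a
first-order sequent is derivable in intuitionistic natural deduction if, in
each structure with domain $\mathbb N$ and truth values in a complete Heyting
algebra, and under each assignment, the meet of its hypotheses is below its
conclusion.

\begin{thm}\label{th-fol}
The theory $\cU$ is conservative over Minimal, Constructive, and Ecumenical
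predicate logic.
\end{thm}

\begin{proof}
Unfolding the classical constants turns an Ecumenical sequent into a
convertible Constructive one. So we can assume they do not occur.

Consider a structure with domain $\mathbb N$ and truth values in $\cB$, and
an assignment. The curried interpretations of the function and predicate
symbols are plain values. Together with the assignment, and with $\bullet$
for the hypotheses, they form a valuation $\rho$ in the model over $\cB$. By
the remark preceding Theorem \ref{th-cons}, $\sem\varphi_\rho$ is the value of
$\varphi$ in the structure, and $\Gamma[\rho]$ is the meet of the hypotheses.
If the sequent is provable in $\cU$, Lemma \ref{lem-valid} and completeness
therefore give a derivation in natural deduction.

If the sequent is Minimal, a normal derivation uses only the rules of $\imp$
and $\forall$, by the subformula property \cite{Pra65}. We replace the
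undeclared free variables of the derivation with a declared one. Each rule is
then expressed by abstractions and applications, according to the rewriting
rule of its connective, and we get a proof in the sub-theory.
\end{proof}

\subsection{Simple type theory}

\begin{thm}\label{th-stt}
Let $\cS$ be Minimal, Constructive, or Ecumenical simple type theory, or one
of the last two extended with the axioms of infinity. Assume that a sequent of
$\cS$ has a proof in $\cU$ that contains neither $\forall^P$ nor any constant
of infinity absent from $\cS$. Then it is provable in $\cS$.
\end{thm}

The proof has two steps. We first reduce the given term to eliminate the
variables ranging over types, in the spirit of \cite{Ass15}. We then erase
dependencies, as in \cite{GN91}, while replacing subtypes with predicates, as
in \cite{Gil18}. Let $\cS'$ be Constructive simple type theory, with the
axioms of infinity if $\cS$ has them. If it does not, the constants of
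infinity are omitted throughout this subsection.

\begin{defi}[Tame term, classifier]
The \emph{tame} terms are built by application, abstraction, and product from
variables and from the following \emph{basic} terms, where $a$ and $b$ are
tame:
$$I,\ \Prop,\ \Prf,\ \iota,\ o,\ \top,\ \bot,\ \neg,\ {\imp},\ {\wedge},\ {\vee},\ {\imp_d},\ 0,\ \suc,\ \pred,\ \pos,$$
$$\El~a,\ \forall~a,\ \exists~a,\ \psub~a,\ \pair~a,\ \paird~a,\ \fst~a,\ \snd~a,\ a\arr b,\ a\arr_d b,\ \pi~a~b$$
A \emph{tame type} is a tame term of type $\TYPE$. A \emph{classifier} is a
tame type, or a typable term $\Pi x_1:A_1,\ldots\Pi x_n:A_n,Z$ where
$n\geq 0$, the $A_i$ are tame types, and $Z$ is $\Set$ or $\TYPE$.
\end{defi}

By inspection of the rules, tame terms, and each of the three forms of
classifiers, are closed under reduction and under well-typed substitution of
tame objects. In this subsection, contexts declare only variables with tame
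types. By induction, each typable tame term then has a classifier as a type.
Indeed, for an application $t~u$ that is not basic, the classifier of $t$
reduces to a product, whose domain is a tame type and whose codomain is a
classifier.

\begin{lem}[Taming]\label{lem-tame}
If an object contains neither $\forall^P$ nor $\paird$, and its type is a
classifier, then it reduces to a tame term in which $\paird$ occurs only
inside the type annotations of abstractions.
\end{lem}

\begin{proof}
Apply $\beta$ and the rules of the classical constants everywhere, and all
the rules inside annotations, as long as possible. This terminates by Theorem
\ref{th-sn}. It creates no $\forall^P$, and creates $\paird$ only inside
annotations. We show by induction that each object $t$ so reduced, whose type
is a classifier $T$, is tame.

If $t=\lambda x:A,u$, then $T$ reduces to a classifier $\Pi x:A',T'$ with
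$A\equiv A'$. As $A$ is normal, it is a reduct of $A'$, hence tame. The term
$u$ is tame by induction hypothesis.

Otherwise $t=h~t_1\ldots t_n$, where $h$ is a variable or a non-classical
constant. It is none of $\set$, $\arr_1$, $\uparrow$, $\forall^S$, since the
normal form of $T$ contains neither $\Sett$ nor $\Scheme$. Let $k\leq 2$ be
the number of arguments that $h$ has in the list of basic terms, with $k=0$
for a variable. If $n<k$, then $\Set$ occurs in a domain of the normal form
of $T$, which is impossible. So $n\geq k$. The expected type of each of the
first $k$ arguments is a classifier once the preceding ones are tame. That of
each later argument is the domain of a classifier, hence a tame type. So the
$t_i$ are tame, from left to right, by induction hypothesis.
\end{proof}

A tame term is a \emph{former} if its classifier ends with $\Set$ or $\TYPE$.
No variable is a former. A \emph{simple type} is a term built from $\iota$,
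$o$, and $\arr$. The \emph{shape} $\sh t$ of a former is the simple type $o$
if $t$ is a logical family, and is otherwise defined by
$$\sh I=\sh\iota=\iota\qquad\sh\Prop=\sh o=o\qquad\sh{\El~a}=\sh{\psub~a}=\sh a$$
$$\sh{a\arr b}=\sh{a\arr_d b}=\sh a\arr\sh b\qquad\sh{\pi~a~b}=o\arr\sh b$$
$$\sh{\Pi x:A,B}=\sh A\arr\sh B\qquad\sh{\lambda x:A,t}=\sh{t~u}=\sh t$$
A former whose classifier ends with $\Set$ is \emph{full} if the computation
of its shape meets neither $\psub$ nor $\pi$. This computation never reaches
a variable. So shapes and fullness are invariant under substitution and
$\beta$-reduction and, by inspection of the rules of $\El$, under all
reductions.

We now translate each typable tame term $t$ to a term $t^\circ$ of $\cS'$. We
write $\forall x,\varphi$ for $\forall~\sigma~(\lambda x:\El~\sigma,\varphi)$,
and similarly for $\exists$. We omit the simple types $\sigma$ of bound
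variables, which are determined by Lemma \ref{lem-erase}(1). If $t$ is a
proof-term, then $t^\circ=\top$. Otherwise
$$\begin{array}{ll}
x^\circ=x\qquad(t~u)^\circ=t^\circ~u^\circ & (\lambda x:A,t)^\circ=\lambda x:\El~\sh A,t^\circ\\
I^\circ,\ \iota^\circ,\ \Prop^\circ,\ o^\circ=\lambda x,\top & (\Pi x:A,B)^\circ=\lambda f,\forall x,A^\circ x^\circ\imp B^\circ w\\
(\El~a)^\circ=a^\circ & (a\arr b)^\circ=\lambda f,\forall x,a^\circ x\imp b^\circ(f~x)\\
\Prf^\circ=\lambda p\,y,p & (a\arr_d b)^\circ=\lambda f,\forall x,a^\circ x\imp b^\circ x~(f~x)\\
(\imp_d)^\circ=\lambda p\,q,p\imp q~\top & (\pi~a~b)^\circ=\lambda f,a^\circ\imp b^\circ\top~(f~\top)\\
(\psub~a)^\circ=\lambda p\,x,a^\circ x\wedge p~x & (\forall~a)^\circ=\lambda p,\forall x,a^\circ x\imp p~x\\
(\pair~a)^\circ=\lambda p\,m\,h,m & (\exists~a)^\circ=\lambda p,\exists x,a^\circ x\wedge p~x\\
(\paird~a)^\circ=(\fst~a)^\circ=\lambda p\,m,m
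\end{array}$$
where $w$ is $\top$ if $B$ is logical, and $f~x^\circ$ otherwise. There is one
exception: if $a$ is full, then $(\forall~a)^\circ=\forall~\sh a$ and
$(\exists~a)^\circ=\exists~\sh a$. It ensures that the propositions of $\cS$
are unchanged up to conversion, and not just up to equivalence. The remaining
constants are translated to themselves.

The context $\Gamma^\circ$ declares $x:\El~\sh A$ for each $x:A$ in $\Gamma$.
The context $\Gamma^+$ adds a hypothesis $\Prf~(A^\circ x^\circ)$ for each of
them.

\begin{lem}[Erasure]\label{lem-erase}
Let $t$ be a tame term with classifier $T$ in $\Gamma$.
\begin{enumerate}
\item In $\Gamma^\circ$, the term $t^\circ$ has type $\El~\sh T$ if $T$ is a
tame type, and type $\El~(\sh{A_1}\arr\cdots\arr\sh{A_n}\arr\sh t\arr o)$ if
$t$ is a former and $A_1,\ldots,A_n$ are the domains of $T$.
\item For a well-typed substitution of a tame term $u$,
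$((u/x)t)^\circ=(u^\circ/x)t^\circ$.
\item Let $t\lra t'$. If $t$ is an object, then $t^\circ\equiv t'^\circ$. If
$t$ is a family, then $\cS'$ proves in $\Gamma^\circ$ that the predicates
$t^\circ$ and $t'^\circ$ are equivalent on all arguments.
\item If $T$ is a tame type and $\paird$ occurs in $t$ only inside
annotations, then $\cS'$ proves $T^\circ t^\circ$ in $\Gamma^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Each item is proved by induction on $t$. Items (1) and (2) follow from the
clauses, Lemma \ref{lem-proofs}, and the invariance of shapes and fullness.
Note that a variable that is a proof-term never occurs free in a translation.
Note also that, by induction, $\cS'$ proves $a^\circ$ on all arguments when
$a$ is full.

(3) Let $t$ be an object. If it is a proof-term, both translations are
$\top$. A step in an annotation does not change the translation. At the root,
a $\beta$-step is translated to a $\beta$-step by (2), both sides of the rules
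of $\pair$ and $\fst$ are translated to terms convertible to $m^\circ$, and
the rules of infinity are translated to themselves. The other steps are
handled by the induction hypothesis.

Let $t$ be a family. A step below the root is handled by the induction
hypothesis, since abstraction, application to an argument, $\imp$, and
$\forall$ preserve the equivalence of predicates. At the root, $\beta$ and the
rules of $\El$ give convertible translations, except for a vacuous quantifier
over $o$ in the case of $\pi$. For the rules of $\Prf$, we drop such vacuous
quantifiers and the premises $\top$. The two sides of the rules of $\imp$,
$\imp_d$, and $\forall$ then coincide. The rules of $\top$, $\bot$, $\neg$,
$\wedge$, $\vee$, and $\exists$ give the equivalence between a connective and
its second-order definition, which holds in $\cS'$ by the rule of this
connective. For $\forall~a$ and $\exists~a$ with $a$ full, we also use the
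provability of $a^\circ x$.

(4) By (3) and confluence, the choice of the classifier $T$ does not matter.
\begin{itemize}
\item For a variable, we use its hypothesis.
\item For $\lambda x:A,u$, of type $\Pi x:A,B$, the goal is convertible to
$\forall x,A^\circ x^\circ\imp B^\circ u^\circ$. We use the induction
hypothesis in $\Gamma,x:A$.
\item For $v~u$, with $v:\Pi x:A,B$, we instantiate the induction hypothesis
for $v$ at $u^\circ$, and apply it to that for $u$. By (2), we obtain
$((u/x)B)^\circ(v~u)^\circ$.
\item For a basic term whose type ends with $I$ or $\Prop$, the goal ends
with $\top$. For $\pair~a$, it amounts to deriving $a^\circ m\wedge p~m$ from
$a^\circ m$ and $p~m$. For $\fst~a$ and $\snd~a$, it amounts to the two
converse implications. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-stt}]
In the context of a sequent of $\cS$, the normal terms of $\cS$ of type $\Set$
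are the simple types. So, up to conversion, the sequent has only types
$\El~\sigma$, with $\sigma$ simple, and $\Prf~\varphi$, with $\varphi$ normal.
A normal term of $\cS$ of type $\El~\sigma$ is an abstraction over a simple
type, or an application of a head to normal terms of simple types. This head
is a variable or a constant of simple type, or $\forall~\tau$ or
$\exists~\tau$ with $\tau$ simple. Simple types are full and are their own
shapes. By induction, each such term $\varphi$ is therefore tame, and
$\varphi^\circ\equiv\varphi$.

Let $\Prf~\varphi$ be the goal. By Lemmas \ref{lem-tame} and
\ref{lem-erase}(4), $\cS'$ proves $(\Prf~\varphi)^\circ\top$, that is
$\varphi$, in $\Gamma^+$. The hypotheses $\sigma^\circ x$ of $\Gamma^+$ are
provable, and the others are convertible to those of $\Gamma$. We substitute
$\top$ for the variables of type $\El~o$ that come from hypotheses, and obtain
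a proof of the sequent in $\cS'$.

If $\cS$ is not Minimal, it contains $\cS'$. If it is, we replace $\top$,
$\bot$, $\neg$, $\wedge$, $\vee$, and $\exists$ with their second-order
definitions, for instance $\bot$ with $\forall~o~(\lambda z:\Prop,z)$. This
turns their rules into conversions of $\cS$, so it preserves typing, and it
does not change the sequent.
\end{proof}

\subsection{The limits of conservativity}

\begin{thm}\label{th-class}
Among the fifteen sub-theories, the three predicate logics are the only ones
over which $\cU$ is conservative.
\end{thm}

\begin{proof}
Given Theorem \ref{th-fol}, we need a counterexample for each of the two other
groups.

\emph{Simple type theories.} Consider the sequent with a variable of type
$\El~\iota$, the hypothesis $h:\Prf~(\forall y,\forall z,\forall p,p~y\imp p~z)$,
where $y$ and $z$ range over $\iota$, and the goal
$\Prf~(\forall~o~(\lambda q:\Prop,q))$. In $\cU$, it has the proof
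$$h~(\suc~0)~0~\pos~(\lambda q:\Prop,\lambda w:\Prf~q,w)$$
In the model without infinity where $\cB=\{0,1\}$ and $N$ is a singleton, the
hypothesis has degree $1$ and the goal has degree $0$. By Lemma
\ref{lem-valid}, none of the six theories proves it.

\emph{Calculi of constructions.} Consider the goal $\Prf~G$ in the context
$$A:\Prop,\qquad G:\Prop,\qquad P:\Prf~A\ra\Prop,$$
$$k:\Pi c:\Prf~A\ra\Prf~A,\ \big(\Pi x:\Prf~A,\Pi y:\Prf~A,\Prf~(P~(c~x))\ra\Prf~(P~(c~y))\big)\ra\Prf~G$$
Up to conversion, this is a sequent of each of the six theories: the type of
$P$ is obtained with $\pi$ and $o$, and that of $k$ with $\imp_d$. Let
$$q=\lambda w:\Prop,A\qquad\qquad c_0=\lambda x:\Prf~A,\snd~o~q~(\pair~o~q~A~x)$$
The term $c_0$ has type $\Prf~A\ra\Prf~A$, and both $c_0~x$ and $c_0~y$ reduce
to $\snd~o~q~(\paird~o~q~A)$. So the sequent has, in $\cU$, the proof
$$k~c_0~(\lambda x:\Prf~A,\lambda y:\Prf~A,\lambda w:\Prf~(P~(c_0~x)),w)$$

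Assume that it has a proof without $\snd$. No rule creates $\snd$, so, by
Theorem \ref{th-sn}, it has a normal one. By Lemma \ref{lem-proofs}, the head
of a normal proof-term without $\snd$ is a variable that is a proof-term.
Comparing the final codomains of the types of these variables with the goal,
the proof is $k~c~e$, and $c$ is $\lambda x:\Prf~A,x$. Then $e$ has type
$\Pi x:\Prf~A,\Pi y:\Prf~A,\Prf~(P~x)\ra\Prf~(P~y)$. But the types of its
possible heads end with $\Prf~G$, $\Prf~A$, or $\Prf~(P~x)$, and none ends
with $\Prf~(P~y)$. This is a contradiction.
\end{proof}

The second counterexample uses neither infinity nor polymorphism. Thus
predicate subtyping, which can be eliminated over Simple type theory, proves
new sequents of the Calculus of constructions.

\subsection{A fragment that is not a theory}

The fragment theorem assumes that the fragment preserves typing. This is
automatic for the fragments of $\Ud$, and one could hope that it is for those
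of any theory. It is not.

\begin{thm}\label{th-sharp}
There exist a finite orthogonal theory, a fragment of it, and terms $t$ and
$A$ over this fragment, such that $\vdash t:A$ holds in the theory and $t$ is
not typable in the fragment.
\end{thm}

\begin{proof}
Let System 0 have the constants
$$K:\TYPE\quad\ k:K\quad\ C:\TYPE\quad\ f:C\quad\ Q:K\ra K\ra\TYPE\quad\ Q':K\ra\TYPE$$
and, with $E=\Pi x:K,Q~x~(f~k)$, the rules
$$Q~k~y\lra K\qquad\qquad C\lra E\qquad\qquad Q'~x\lra Q~x~(f~k)$$
Let System 1 be the fragment without $Q'$, and System 2 be System 1 without
the rule of $C$. All three are orthogonal, hence confluent \cite{KOR93}.

In System 0, $C$ is convertible to the well-typed product $\Pi x:K,Q'~x$. So
$f~k$ has type $Q'~k$, and therefore type $K$. It follows, by inversion, that
the three rules preserve typing, and System 0 is a theory. System 2 is a
theory as well. In this theory, $C$ is not convertible to a product, so no
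typable term contains $f~k$.

It thus suffices to show that each judgement of System 1 is derivable in
System 2. We proceed by induction on the derivation, and the only case to
consider is (conv). Let $A\equiv_1 B$, where $A$ and $B$ are typable in System
2 or equal to $\KIND$. Write $t^*$ for $t$ with $C$ replaced by $E$. By
confluence, $A^*$ and $B^*$ have a common reduct in System 1. It is reached
without the rule of $C$, as $C$ no longer occurs. Since $E$ is a closed
irreducible product, each step from a term $t^*$ is the image of a step from
$t$ in System 2. So there are $A'$ and $B'$ with $A\lra_2^*A'$,
$B\lra_2^*B'$, and $(A')^*=(B')^*$. Neither $A'$ nor $B'$ contains $f~k$. On
such terms, $t\mapsto t^*$ is injective, because $C$ is the only one that is
mapped to $E$. Hence $A'=B'$ and $A\equiv_2 B$.
\end{proof}

\section{Conclusion}

The theory $\cU$ is consistent and its proofs can be checked by a terminating
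algorithm, however its axioms are combined. A proof of a first-order statement
can always be brought back to Predicate logic. A proof of a statement of
Simple type theory can be brought back to Simple type theory with infinity, as
soon as it avoids the single constant $\forall^P$.

We have not determined whether this last restriction is necessary. We expect
that it is: in Miquel's system $\lambda Z$ \cite{Miq06}, quantification over
types in propositions is used to reach the strength of Zermelo's set theory.
For the same reason, it is natural to ask whether $\cU$ and Zermelo's set
theory are equiconsistent. Our model gives only ZFC as an upper bound.

\end{document}
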